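\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\q}{\mathfrak{q}}\newcommand{\n}{\mathfrak{n}}
\newcommand{\h}{\mathfrak{h}}\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{{\sf D}}\newcommand{\ZZ}{{\sf Z}}
\newcommand{\U}{\mathcal{U}}\newcommand{\M}{\mathcal{M}}
\newcommand{\Lie}{\mathcal{L}}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Frac}{Frac}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Zassenhaus varieties of Witt-Jacobson algebras]
{Differential covariants,\\ rationality of Zassenhaus varieties\\
and the Gelfand-Kirillov conjecture\\ for Witt-Jacobson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Zassenhaus variety of a modular Lie algebra is the spectrum of the
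centre of its enveloping algebra. Its rationality, conjectured by Alev,
is known for reductive algebras. We prove it for the Witt-Jacobson
algebras $W_n$, for every $n\geqslant 2$ and in every characteristic
$p\geqslant 5$.

When $p\geqslant n+6$, we prove more: the enveloping skew field of $W_n$
is a Weyl skew field, as predicted by the Gelfand-Kirillov conjecture in
positive characteristic. Both results come from explicit covariants of
jets of $1$-forms and from a bound on their jet order.
\end{abstract}

\maketitle

\begin{center}
\begin{minipage}{11.5cm}\scriptsize
\centerline{\bf Table of contents}\smallskip
{\bf 1.~Introduction\dotfill\pageref{S1}.}

{\bf 2.~Differential covariants of a $1$-form\dotfill\pageref{S2}.}

{\bf 3.~Exact and approximate stabilizers\dotfill\pageref{S3}.}

{\bf 4.~Symmetric invariants linear modulo a subalgebra\dotfill\pageref{S4}.}

{\bf 5.~Truncated symmetrization and central elements\dotfill\pageref{S5}.}

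{\bf 6.~Rationality of the Zassenhaus variety\dotfill\pageref{S6}.}

{\bf 7.~A large nilpotent subalgebra for $p\geqslant n+6$\dotfill\pageref{S7}.}

{\bf 8.~Weyl generators of the enveloping skew field\dotfill\pageref{S8}.}
\end{minipage}
\end{center}

\section*{\S1.~Introduction}\label{S1}

The Gelfand-Kirillov conjecture (1966) predicts that the skew field of
fractions $\D(\g)$ of the enveloping algebra $U(\g)$ of an algebraic Lie
algebra is a {\sl Weyl skew field} $\D_{N,r}$. This is the skew field of
fractions of the algebra generated by $r$ central variables and by $N$
{\sl Weyl pairs}:
\[
[P_i,Q_j]=\delta_{ij},\qquad [P_i,P_j]=[Q_i,Q_j]=0
\qquad(1\leqslant i,j\leqslant N).
\]
Bois (\cite{bois}) formulated the same problem over an algebraically
closed field $k$ of characteristic $p>0$. There, $U(\g)$ is finite over
its centre $Z(\g)$, whose spectrum is the {\sl Zassenhaus variety} of $\g$
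(\cite{zas}). The centre of $\D_{N,r}$ is a field of rational functions in
$2N+r$ variables. So the modular conjecture contains a commutative problem,
raised by Alev for reductive algebras: {\em is the Zassenhaus variety
rational?}

\subsection*{Earlier work}
For Lie algebras of reductive groups, rationality was proved by Premet and
Tange (\cite{pt}) in type $A$, and by Tange (\cite{tan}) under the standard
hypotheses. The Gelfand-Kirillov property is much rarer. By reduction
modulo $p$, Premet (\cite{pre}) disproved it for the simple algebras outside
the types $A$, $C$ and $G_2$.

The basic simple Lie algebras that do not come from a group are the
{\sl Witt-Jacobson algebras}:
\[
W_n={\rm Der}\big(k[x_1,\dots,x_n]/(x_1^p,\dots,x_n^p)\big),
\qquad \dim W_n=np^n .
\]

\smallskip$\bullet$\ For $n=1$, the Gelfand-Kirillov conjecture holds
(\cite{bois}).

\smallskip$\bullet$\ For $n=2$, the centre was recently determined by Ma
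and Premet (\cite{mp}) and by Bedratyuk (\cite{bed}). It is generated over
the $p$-centre by two elements, of degrees $p+1$ and $p(p-1)$.

\smallskip$\bullet$\ For $n\geqslant3$, the survey in \cite[\S1]{bed}
records a single nontrivial symmetric invariant, when $n$ is odd. We know
of no earlier result on either of the two problems above.

\subsection*{Results}
Throughout, $n\geqslant2$, $p\geqslant5$, and:
\[
m:=\lfloor n/2\rfloor,\qquad
r:=\begin{cases}p^m&\text{if }n=2m+1,\\ 2p^{m-1}&\text{if }n=2m.\end{cases}
\]

\begin{thmA}
For every $n\geqslant2$ and every $p\geqslant5$, the Zassenhaus variety of
$W_n$ is rational. The field $\Frac Z(W_n)$ has degree $p^r$ over the
fraction field of the $p$-centre, and it is freely generated over $k$ by
$r$ central elements $z_1,\dots,z_r$ together with $np^n-r$ of the standard
generators of the $p$-centre.
\end{thmA}

\begin{thmB}
If $p\geqslant n+6$, the Gelfand-Kirillov conjecture holds for $W_n$:
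\[
\boxed{\D(W_n)\simeq\D_{N,r}\qquad\text{with}\qquad 2N+r=np^n}\,.
\]
\end{thmB}

We do not know whether Theorem~B remains true for $5\leqslant p<n+6$. The
integer $r$ is the index of $W_n$. Indices of algebras of Cartan type were
studied by Krylyuk (\cite{kry}), and we claim no priority for this value.

\subsection*{Jet order and linearity}
A point of $W_n^*$ is a $1$-form $\alpha$. We show that its stabilizer is
generically spanned by $r$ vector fields which are differential polynomials
in $\alpha$, covariant under changes of coordinates. They are built from the
iterated $p$-th powers of one vector field. The fact that such powers
provide commuting Hamiltonians belongs to the theory of restricted Poisson
algebras (\cite{bk}); see \cite{skr} for the invariants of the Poisson
algebra itself.

The main point is that {\em these covariants depend only on jets of order
less than $(m+1)(p-1)$}. As a consequence, they are the differentials of
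invariants that are linear modulo a fixed subalgebra, and these invariants
lift to the centre. Eliminating generators by means of linear central
elements is the method used for $\mathfrak{gl}_n$ in \cite{gk} and
\cite{pt}. Lifting by means of the Campbell-Hausdorff formula and of the
grading is an idea of \cite{mp}, with a Hopf-algebraic variant in
\cite{bed}. The version given in \S5 looks at $p$ factors of a monomial at a
time, so that it applies in arbitrarily high degree.

\section*{\S2.~Differential covariants of a $1$-form}\label{S2}

\subsection*{Notation}
Let $A:=k[x_1,\dots,x_n]/(x_i^p)$ and $L:=W_n$. Put
$\tau:=(p-1,\dots,p-1)$ and let $\int f$ be the coefficient of $x^\tau$ in
$f\in A$. The pairing $\langle\alpha,X\rangle:=\int\alpha(X)$ identifies
$L^*$ with the space $\Omega^1$ of forms $\alpha=\sum\alpha_i\,dx_i$. Since
$\int\partial_if=0$, the coadjoint action is:
\[
X\cdot\alpha=\Lie_X\alpha+(\dv X)\,\alpha ,
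\]
where $\Lie$ is the Lie derivative. Write $L_\alpha$ for the stabilizer of
$\alpha$. The basis vector $e_{i,\gamma}:=x^{\tau-\gamma}\partial_i$ of $L$,
viewed as a function on $L^*$, is the coefficient of $x^\gamma$ in
$\alpha_i$. We call $|\gamma|$ the {\sl order} of this variable. Monomials
in $S(L)=k[L^*]$ always refer to this basis.

\subsection*{Adding one variable}
On $B:=A[u]/(u^p-1)$, consider:
\[
E:=u\,\partial_u,\qquad \nu:=u^{-2}du\wedge dx_1\wedge\dots\wedge dx_n,
\qquad \lambda:=u\,\alpha,\qquad\omega:=d\lambda .
\]
The {\sl weight} of a tensor is its eigenvalue in $\F_p$ under $\Lie_E$.
Thus $\nu$ has weight $-1$, while $\omega$ and $\lambda=i_E\omega$ have
weight $1$. Let $o$ be the closed point $x=0$, $u=1$.

For $X\in L$ and $g\in A$ one has $\Lie_{X+gE}\,\nu=(\dv X-g)\,\nu$. Hence:
\[
X\longmapsto\widehat X:=X+(\dv X)\,E
\]
identifies $L$ with the Lie algebra of vector fields of weight $0$ that
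preserve $\nu$. Moreover $\Lie_{\widehat X}\lambda=u\,(X\cdot\alpha)$. So
{\em $L_\alpha$ consists of the fields of weight $0$ preserving $\nu$ and
$\lambda$, or equivalently $\nu$ and $\omega$}.

\subsection*{The initial covariant}
Let $\omega^{[j]}$ be the $j$-th divided power of $\omega$. Its coefficients
are Pfaffians, it is closed, and
$\Lie_V\omega^{[j]}=\Lie_V\omega\wedge\omega^{[j-1]}$.

\smallskip$\bullet$\ If $n=2m$, define $Y_0$ by $i_{Y_0}\nu=\omega^{[m]}$,
and put $H_0:=0$ and $\varepsilon:=1$. Then $\Lie_{Y_0}\nu=0$. Also
$i_{Y_0}\omega=0$, because the vector of maximal Pfaffians of a skew matrix
of odd size lies in its kernel.

\smallskip$\bullet$\ If $n=2m+1$, write $\omega^{[m+1]}=\Pi\,\nu$, put
$H_0:=\Pi^{p+1}$ and $\varepsilon:=2$, and define $Y_0$ by
$i_{Y_0}\omega=-dH_0=-\Pi^p\,d\Pi$ whenever $\Pi$ is invertible. Since
$\Pi\,\omega^{-1}$ is polynomial in the coefficients of $\omega$, the field
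$Y_0$ is polynomial in $\alpha$ and divisible by $\Pi^{p-1}$. It preserves
$\omega$ and $\Pi$, hence $\nu$. Such identities extend to all $\alpha$ by
density.

\smallskip
In both cases $Y_0$ has weight $m+1$ and $H_0$ has weight $m+2$. Their
components are {\sl differential polynomials of order
$\leqslant\varepsilon$}, that is, polynomials over $k[u]$ in the
$\partial^\gamma\alpha_i$ with $|\gamma|\leqslant\varepsilon$.

\subsection*{Iterated $p$-th powers}
For $1\leqslant j\leqslant m$, set:
\[
\boxed{Y_j:=Y_0^{\,p^j},\qquad H_j:=\lambda(Y_j)}\,.
\]
These have weights $0$ and $1$. From $\lambda(Y_0)=EH_0=(m+2)H_0$ we get
$\Lie_{Y_0}\lambda=(m+1)\,dH_0$. As $Y_0H_0=0$, this gives
$\Lie_{Y_0}^2\lambda=0$, so $\Lie_{Y_j}\lambda=0$ for $j\geqslant1$. It also
gives $Y_0H_j=(m+1)Y_jH_0=0$. Therefore, for $0\leqslant i,j\leqslant m$:
\begin{equation}\label{rel}
[Y_i,Y_j]=0,\qquad\Lie_{Y_j}\nu=0,\qquad i_{Y_j}\omega=-dH_j,\qquad
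Y_iH_j=0 .
\end{equation}
A component of $Y_{j+1}$ is obtained by applying $Y_j^{p-1}$ to a component
of $Y_j$. So $Y_j$ and $H_j$ have order $\leqslant\varepsilon+j(p-1)$, and
all of them have order at most:
\[
\boxed{\kappa:=\varepsilon+m(p-1)}\,.
\]
The construction is natural in $(\lambda,\nu)$. Applying the infinitesimal
automorphism $\widehat X$, which fixes $\nu$, we see that the derivatives of
$Y_j$ and $H_j$ with respect to $\alpha$, in the direction $X\cdot\alpha$,
are:
\begin{equation}\label{cov}
Y_j'(\alpha)(X\cdot\alpha)=[\widehat X,Y_j],\qquad
H_j'(\alpha)(X\cdot\alpha)=\widehat X H_j .
\end{equation}

\subsection*{Covariants with values in the stabilizer}
Let $J:=\{0,\dots,m\}$ for odd $n$ and $J:=\{1,\dots,m\}$ for even $n$, so
that $|J|=n-m$. For $b\in\{0,\dots,p-1\}^J$ put $H^b:=\prod H_j^{b_j}$.
Consider the fields:
\[
\aligned
V_b&:=\sum_{j\in J}\frac{\partial H^b}{\partial H_j}\,Y_j
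&&\text{for $H^b$ of weight $1$},\\
V_b'&:=H^b\,Y_0
&&\text{for $H^b$ of weight $-m-1$, only when $n$ is even}.
\endaligned
\]
There are $r$ of them. They have weight $0$, and by \eqref{rel} they
preserve $\nu$ and satisfy $i_{V_b}\omega=-dH^b$ and $i_{V_b'}\omega=0$. So
they define maps:
\[
X_1,\dots,X_r:\ L^*\longrightarrow L\qquad\text{with}\qquad
X_a(\alpha)\in L_\alpha .
\]
Each $X_a$ is a homogeneous polynomial map, is $L$-equivariant by
\eqref{cov}, and has components which are differential polynomials of order
$\leqslant\kappa$.

\subsection*{Example}
For $n=2$ the two fields are $Y_1$ and $H_1^{p-2}Y_0$, of degrees $p$ and
$p(p-1)-1$ in $\alpha$. Their primitives will have the degrees found in
\cite{mp,bed}.

\section*{\S3.~Exact and approximate stabilizers}\label{S3}

\subsection*{Generic forms}
Call $\alpha$ {\sl generic} if the matrix $(Y_jx_i)$, where
$0\leqslant j\leqslant m$ and $1\leqslant i\leqslant m+1$, is invertible at
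$o$. This is an open condition.

\begin{lemma}
Generic forms exist.
\end{lemma}

\begin{proof}
Put $v_i:=1+x_{i+1}$ for $0\leqslant i\leqslant m$, and call
$y_1,\dots,y_{n-m-1}$ the other variables. Take
$\alpha=(v_0\cdots v_m)^{-1}\sum g_i(y)\,dv_i/v_i$. With
$u':=u/(v_0\cdots v_m)$ and $w_i:=u'g_i$, we have in the coordinates
$(u',y,v)$:
\[
\lambda=\sum_i w_i\,\frac{dv_i}{v_i},\qquad
\nu=\pm\,u'^{-2}du'\wedge\bigwedge_l dy_l\wedge\bigwedge_i\frac{dv_i}{v_i}.
\]
It suffices to arrange that $Y_0=\sum f_i\,v_i\partial_{v_i}$, where the
$f_i$ do not depend on $v$ and the $f_i(o)$ are linearly independent over
$\F_p$. Indeed, then $Y_j=\sum f_i^{p^j}v_i\partial_{v_i}$, and the
determinant in question is a nonzero Moore determinant.

For $n=2m$, choose $c\in k^{m+1}$ with $\F_p$-independent entries and a
basis $b_0,\dots,b_{m-1}$ of $c^\perp$. Take $g:=b_0+\sum y_lb_l$. Then
$\omega$ has rank $2m$, with kernel spanned by
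$\sum c_iv_i\partial_{v_i}$. So $Y_0$ is this field times a unit independent
of $v$.

For $n=2m+1$, choose $b,c\in k^m$. Take $1/g_0:=1+\sum b_i(y_i+c_i)$ and
$g_i:=g_0\,(y_i+c_i)$ for $i\geqslant1$. Then
$dw_0\wedge\dots\wedge dw_m=w_0^mg_0\,du'\wedge\bigwedge dy_l$, whence:
\[
\Pi=\pm\,w_0^{m+1}\Big(w_0+\sum_{i\geqslant1}b_iw_i\Big),\qquad
f_i=\Pi^p\,\frac{\partial\Pi}{\partial w_i}.
\]
The vector $f(o)$ is a nonzero multiple of
$\big(m+2+(m+1)\sum b_ic_i,\,b_1,\dots,b_m\big)$. Since $m+1$ and $m+2$ do
not both vanish in $k$, its entries are $\F_p$-independent for general
$b,c$.
\end{proof}

\subsection*{First integrals}
Let $I$ be the ideal generated by $x_1,\dots,x_{m+1}$, in $A$ or in $B$.
Call $f\in B$ a {\sl first integral} if $Y_jf=0$ for all $j$.

\begin{lemma}\label{int}
Let $\alpha$ be generic.

{\rm(i)} If $f\in I$ and $Y_jf\in I^l$ for all $j$, then $f\in I^{l+1}$.

{\rm(ii)} The $H^b$ form a basis of the space of first integrals, and this
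space maps isomorphically onto $B/I$.
\end{lemma}

\begin{proof}
Suppose $f\in I^d\setminus I^{d+1}$ with $1\leqslant d\leqslant l$. Modulo
$I^d$ we have $Y_jf\equiv\sum_{i\leqslant m+1}(Y_jx_i)\,\partial_if$. By
genericity $\partial_if\in I^d$ for all $i\leqslant m+1$. This is
impossible, since all exponents in $f$ are less than $p$. Hence (i) holds.

By (i), the first integrals inject into $B/I$, of dimension $p^{|J|}$. Since
$Y_0(o)\neq0$, the kernel of $\omega(o)$ is zero for odd $n$ and is
$k\,Y_0(o)$ for even $n$. By \eqref{rel}, the $dH_j(o)$, $j\in J$, are then
independent. So the $H_j-H_j(o)$ are part of a system of coordinates of the
truncated polynomial ring $B$, and the $p^{|J|}$ monomials $H^b$ are
independent.
\end{proof}

Consider now the restricted subalgebra
$\q:=\{X\in L:\ X(I)\subset I\}$.

\begin{proposition}\label{stab}
Let $\alpha$ be generic. Then $X_1(\alpha),\dots,X_r(\alpha)$ form a basis
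of $L_\alpha$, and $L_\alpha\cap\q=0$. Furthermore, for every $l\geqslant1$:
\[
X\cdot\alpha\in I^{l+\kappa}\,\Omega^1\quad\Longrightarrow\quad
X\in L_\alpha+I^lL .
\]
\end{proposition}

\begin{proof}
A combination $V=\sum c_bV_b+\sum c_b'V_b'$ has the form $\sum g_jY_j$,
where the $g_j$ are first integrals. If it preserves $I$, then all $g_j$ lie
in $I$ by genericity, so $V=0$. In that case $d(\sum c_bH^b)=0$, and
$\sum c_bH^b=0$ since this function has weight $1$. So all $c_b$ vanish, and
then all $c_b'$. Thus the $X_a(\alpha)$ are independent modulo $\q$.

Let now $X\cdot\alpha\in I^{l+\kappa}\Omega^1$. Put $V:=\widehat X$ and
$h:=\lambda(V)$. By \eqref{cov} and the bound on the order, we have modulo
$I^l$:
\[
[V,Y_j]\equiv0,\qquad VH_j\equiv0,\qquad i_V\omega\equiv-dh .
\]
Hence $Y_jh\equiv\omega(Y_j,V)=-VH_j\equiv0$. By Lemma~\ref{int}, $h$ agrees
modulo $I^{l+1}$ with a first integral of weight $1$. After subtracting from
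$V$ a combination of the $V_b$, we may therefore assume $i_V\omega\equiv0$
modulo $I^l$.

For odd $n$ this gives $V\equiv0$. For even $n$ it gives $V\equiv gY_0$,
with $g$ of weight $-m-1$. Bracketing with $Y_j$ shows that
$Y_jg\in I^{l-1}$. By Lemma~\ref{int} again, $g$ agrees modulo $I^l$ with a
first integral of the same weight, so $V$ agrees modulo $I^l$ with a
combination of the $V_b'$.

In both cases $X\in\sum_a k\,X_a(\alpha)+I^lL$. For large $l$, this shows
that the $X_a(\alpha)$ span $L_\alpha$.
\end{proof}

\section*{\S4.~Symmetric invariants linear modulo a subalgebra}\label{S4}

\subsection*{The transverse grading}
Give degree $1$ to $x_1,\dots,x_{m+1}$ and degree $0$ to the other
variables, and put $|\beta|':=\beta_1+\dots+\beta_{m+1}$. This yields a
grading $L=\bigoplus L^j$, where $-1\leqslant j\leqslant(m+1)(p-1)$, with
$\q=L^{\geqslant0}$. Denote by $e_1,\dots,e_\ell$ the basis vectors lying in
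$L^{-1}$. They commute, and their $p$-th powers vanish as derivations.

The coefficient of $x^\beta\partial_i$ in $X_a$ involves only variables
$e_{j,\gamma}$ with $|\gamma|'\leqslant\kappa+|\beta|'$. Such a variable has
transverse degree at least $(m+1)(p-1)-|\gamma|'-1$. Hence:
\begin{equation}\label{coef}
\text{the coefficient of $x^\beta\partial_i$ in $X_a$ lies in }
S\big(L^{\geqslant\,p-2-\varepsilon-|\beta|'}\big).
\end{equation}
In particular, the coefficients of $e_1,\dots,e_\ell$ lie in $S(\q)$.

\subsection*{Integrating the covariants}
A polynomial map $L^*\to L$ is the same as a polynomial $1$-form on $L^*$.
Let $\theta_a$ be the form given by $X_a$. We use Cartier's criterion
(\cite{car}): for a closed polynomial $1$-form $\theta$, the expression
$\theta(\xi^p)-\xi^{p-1}\big(\theta(\xi)\big)$ is additive and $p$-linear in
the rational vector field $\xi$, and it vanishes identically if and only if
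$\theta$ has a polynomial primitive.

\begin{proposition}\label{inv}
There are homogeneous invariants $F_1,\dots,F_r\in S(L)^L$ with
$dF_a=\theta_a$, none of whose monomials is a $p$-th power. They satisfy:
\[
\boxed{F_a\in S(\s)+S(\s)\,L}
\]
for $\s=\q$, and also for $\s=L^{\geqslant m+1}$ when $p\geqslant n+6$. The
matrix $(\partial F_a/\partial e_l)$ has entries in $S(\q)$ and has rank
$r$.
\end{proposition}

\begin{proof}
Let $\xi_X$ be the derivation $\ad X$ of $S(L)$. Since $L_\alpha\cap\q=0$
generically, the $\xi_X$ and the $\partial/\partial e_l$ span all rational
vector fields on $L^*$.

We have $\theta_a(\xi_X)=0$ because $X_a(\alpha)\in L_\alpha$, and
$\Lie_{\xi_X}\theta_a=0$ by equivariance. So $i_{\xi_X}d\theta_a=0$. By
\eqref{coef}, $d\theta_a$ also vanishes on all pairs
$(\partial/\partial e_l,\partial/\partial e_{l'})$. Thus $d\theta_a=0$.
Cartier's expression vanishes on $\xi_X$, since $\xi_X^p=\xi_{X^p}$, and on
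$\partial/\partial e_l$, by \eqref{coef}. So $\theta_a=dF_a$, and we discard
from $F_a$ the monomials which are $p$-th powers. Then $F_a$ is homogeneous
and invariant. The assertion on the rank restates the independence of the
$X_a(\alpha)$ modulo $\q$.

Call {\sl outer} the basis vectors not in $\s$. For each of them,
$\partial F_a/\partial e\in S(\s)$ by \eqref{coef}. Indeed, in the second
case $|\beta|'\leqslant m+1$, and $p\geqslant n+6=2m+5+\varepsilon$ gives
$p-2-\varepsilon-|\beta|'\geqslant m+2$. So $F_a=F'+F''$, where $F'$ has
degree $\leqslant1$ in the outer variables, and each monomial of $F''$ is a
monomial of $S(\s)$ times a nonconstant $p$-th power in the outer variables.
Now $\xi_XF'$ has outer degree $\leqslant2$, while all monomials of
$\xi_XF''$ have outer degree $\geqslant p$. Hence $F''$ is invariant. Its
differential at a generic $\alpha$ lies in $L_\alpha\cap\s=0$. So $F''$ is a
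$p$-th power, and it vanishes by our normalization.
\end{proof}

\subsection*{Size of the monomials}
We return to the standard grading $L=L_{-1}\oplus\dots\oplus L_{\delta-1}$,
where $\delta:=n(p-1)$. In it, $e_{i,\gamma}$ has degree
$\delta-1-|\gamma|$.

\begin{lemma}\label{size}
In any monomial of $F_a$, any $p$ factors, counted with multiplicity, have
standard degrees whose sum is at least $\delta+1$.
\end{lemma}

\begin{proof}
Put $\kappa_0:=\kappa-(p-1)$. Define the {\sl excess} of a monomial in the
$\partial^\gamma\alpha_i$, or in the $e_{i,\gamma}$, to be the sum of
$\max(|\gamma|-\kappa_0,0)$ over its factors. For $j<m$, the monomials of
$Y_j$ and $H_j$ have excess $0$. Those of $Y_m$ and $H_m$ have excess
$\leqslant p-1$, since only $p-1$ further derivatives are taken. Each term
of $V_b$ or $V_b'$ contains $b_m$ factors $Y_m$ or $H_m$. So the components
of $X_a$ have excess $\leqslant b_m(p-1)$.

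A monomial of $F_a$ is not a $p$-th power. Hence it is the product of some
$e_{i,\gamma}$ by a monomial of $\partial F_a/\partial e_{i,\gamma}$, which
is the coefficient of $x^{\tau-\gamma}$ in a component of $X_a$. Taking this
coefficient raises the orders by $\delta-|\gamma|$ in total. So our monomial
has excess $\leqslant b_m(p-1)+\delta$, and the degrees of any $p$ of its
factors add up to at least:
\[
p(\delta-1)-p\kappa_0-b_m(p-1)-\delta .
\]
As $b_m\leqslant p-1$, it suffices to have $(p-2)\delta\geqslant p\kappa+2$,
that is:
\[
\aligned
m(p-1)(p-4)&\geqslant p+2&&\text{for even }n,\\
m(p-1)(p-4)+(p-1)(p-2)&\geqslant2p+2&&\text{for odd }n.
\endaligned
\]
This holds unless $(p,n)=(5,2)$. In that case $b_1\in\{1,3\}$, and the lower
bound is at least $35-5-12-8=10>\delta=8$.
\end{proof}

\section*{\S5.~Truncated symmetrization and central elements}\label{S5}

Symmetrization is not defined in degrees $\geqslant p$. However, its
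denominators come only from brackets of length at least $p$.

\begin{lemma}\label{sym}
For each $d$ there is a multilinear noncommutative polynomial
$\sigma_d(y_1,\dots,y_d)$ over $\mathbb{Z}_{(p)}$, with sum of coefficients
$1$, which is symmetric modulo multilinear products containing a bracket
$[y_{i_1},[y_{i_2},\dots,y_{i_p}]]$ of length $p$.
\end{lemma}

\begin{proof}
Let $\mathfrak f$ be the free nilpotent Lie algebra of class $p-1$ on
$y_1,\dots,y_d$ over $\mathbb{Z}_{(p)}$. Let $T$ be the quotient of
$U(\mathfrak f)$ by all multihomogeneous components in which a letter is
repeated. By the Poincar\'e-Birkhoff-Witt theorem, $T$ is a free
$\mathbb{Z}_{(p)}$-module.

The Campbell-Hausdorff series has coefficients in $\mathbb{Z}_{(p)}$ in
degrees $<p$. Splitting off components of lowest degree one at a time, we
may therefore write, in $T\otimes\mathbb Q$:
\[
\exp(y_1+\dots+y_d)=\prod_i\exp(w_i)
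\]
with multihomogeneous $w_i\in\mathfrak f$. Since $w_i^2=0$ in $T$, this
product equals $\prod(1+w_i)$ and lies in $T$. Its component of degree $d$
is $\frac1{d!}\sum_\pi y_{\pi(1)}\cdots y_{\pi(d)}$. Take for $\sigma_d$ any
multilinear representative of it over $\mathbb{Z}_{(p)}$.
\end{proof}

If all brackets of $p$ of the factors of a monomial $f_1\cdots f_d\in S(L)$
vanish, then:
\[
\sigma(f_1\cdots f_d):=\sigma_d(f_1,\dots,f_d)\in U(L)
\]
does not depend on the order of the factors, and its symbol is
$f_1\cdots f_d$. We extend $\sigma$ linearly.

\begin{proposition}\label{cent}
The elements $z_a:=\sigma(F_a)$ are central in $U(L)$, have symbols $F_a$,
and lie in $U(\s)+U(\s)L$ for each $\s$ as in Proposition~\ref{inv}.
\end{proposition}

\begin{proof}
By Lemma~\ref{size}, $\sigma$ is defined on every monomial $f_1\cdots f_d$
of $F_a$. For $X\in L$:
\[
[X,\sigma_d(f_1,\dots,f_d)]=\sum_i\sigma_d(f_1,\dots,[X,f_i],\dots,f_d).
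\]
Expand $[X,f_i]$ in the basis. Degrees drop by at most $1$, so any $p$
entries of the resulting tuples still have total degree $\geqslant\delta$,
and their brackets vanish. Hence $[X,z_a]=\sigma(\xi_XF_a)=0$. The last
assertion holds because $U(\s)+U(\s)L$ is a $U(\s)$-bimodule.
\end{proof}

\section*{\S6.~Rationality of the Zassenhaus variety}\label{S6}

\subsection*{Bounding the centre}
For a restricted subalgebra $\g\subset L$, let $Z_p(\g)$ be its $p$-centre.
It is the polynomial ring on the standard generators $e^p-e^{[p]}$, where
$e$ runs through a basis of $\g$, and it is central in $U(L)$.

By Proposition~\ref{stab}, the $\xi_X$ span over $k(L^*)$ a restricted Lie
algebra of derivations of dimension $\dim L-r$. By Jacobson's Galois
correspondence (\cite{jac}), $[k(L^*):k(L^*)^L]=p^{\dim L-r}$. So $S(L)^L$
has rank $p^r$ over $S(L)^p$. Since ${\rm gr}\,Z(L)\subset S(L)^L$ and
${\rm gr}\,Z_p(L)=S(L)^p$, we get:
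\begin{equation}\label{rank}
{\rm rank}_{Z_p(L)}\,Z(L)\leqslant p^r .
\end{equation}

\subsection*{Filtration by the transverse variables}
Put $K:=\Frac Z_p(\q)$ and $R:=K[e_1^p,\dots,e_\ell^p]$. Then:
\[
\U:=K\otimes_{Z_p(\q)}U(L)=\bigoplus_{\rho\in\mathbb N^\ell}\D(\q)\,e^\rho .
\]
The subspaces $\U_j:=\bigoplus_{|\rho|\leqslant j}\D(\q)\,e^\rho$ form an
algebra filtration, and $z_a\in\U_1$. Call a multiindex {\sl reduced} if all
its entries are less than $p$.

\begin{lemma}\label{indep}
The monomials $z^\mu$ with $|\mu|=j$ are left linearly independent over
$\D(\q)$ modulo $\U_{j-1}$. Those with $\mu$ reduced remain so modulo
$\U_{j-1}+\sum_l e_l^p\,\U$.
\end{lemma}

\begin{proof}
Clear denominators in a relation, so that its coefficients $c_\mu$ lie in
$U(\q)$. The coefficient of $e^\rho$ in $z^\mu$ has degree at most
$\deg F^\mu-|\rho|$ in $U(\q)$, and its symbol in this degree is the
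coefficient of $e^\rho$ in $F^\mu$. Keep the $\mu$ for which
$\deg c_\mu+\deg F^\mu$ is maximal and pass to symbols. We get a nontrivial
linear relation over $k(\q^*)$ between the monomials of degree $j$ in the
linear forms $\sum_l(\partial F_a/\partial e_l)\,e_l$. In the second case it
is a relation between reduced monomials modulo $(e_1^p,\dots,e_\ell^p)$.
Both are impossible, because these linear forms are independent.
\end{proof}

\begin{proof}[Proof of Theorem A]
The graded module ${\rm gr}\,\U$ is free over $R$, with $\deg e_l^p=p$. By
Lemma~\ref{indep}, the classes of the reduced $z^\mu$ are part of a
homogeneous basis. So the reduced $z^\mu$ are part of an $R$-basis of $\U$
for which the degree of an element is the largest degree of its terms. They
span a direct summand of rank $p^r$, which is contained in $K\otimes Z(L)$.
By \eqref{rank}:
\[
\boxed{K\otimes_{Z_p(\q)}Z(L)=\bigoplus_{\mu\ {\rm reduced}}R\,z^\mu}\,.
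\]
In particular, equality holds in \eqref{rank}. Expand $z_a^p\in\U_p$ in this
basis. For reasons of degree:
\[
z_a^p=\sum_{l=1}^\ell c_{al}\,e_l^p+G_a(z_1,\dots,z_r)
\qquad(1\leqslant a\leqslant r),
\]
where $c_{al}\in K$ and $G_a$ is a $K$-linear combination of reduced
monomials.

A linear dependence between the rows of $(c_{al})$ would give a nontrivial
polynomial relation over $K$ between the $z_a$, contrary to
Lemma~\ref{indep}. So these equations can be solved for $r$ of the $e_l^p$,
say for $l\leqslant r$. Consequently:
\[
\Frac Z(L)=K\big(z_1,\dots,z_r,\,e_{r+1}^p,\dots,e_\ell^p\big).
\]
This field has transcendence degree $\dim L$ over $k$, and it is generated
by $\dim\q+\ell=\dim L$ elements.
\end{proof}

\section*{\S7.~A large nilpotent subalgebra for $p\geqslant n+6$}\label{S7}

From now on $p\geqslant n+6$. Put:
\[
\n:=L^{\geqslant m+1},\qquad\n':=L^{\geqslant m+2},\qquad
r_0:=\dim(L/\n)-r .
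\]
Since $p(m+1)$ exceeds the top transverse degree, all brackets of length $p$
vanish in $\n$, and so does the $p$-map.

\subsection*{The centre of $U(\n)$}
Let $\alpha$ be generic and put
$\n^\perp:=\{X\in L:\langle\alpha,[X,\n]\rangle=0\}$. If $X\in\n^\perp$,
then $X\cdot\alpha$ vanishes on $\n$, so it lies in
$I^{(m+1)(p-2)}\Omega^1$. Apply Proposition~\ref{stab} with
$l=p-2-\varepsilon-m\geqslant m+3$. As $I^lL\subset L^{\geqslant l-1}$, we
obtain $\n^\perp\subset L_\alpha+\n'$. Since $L_\alpha\cap\n=0$, we also
have $\dim\n^\perp=\dim(L/\n)$. So the stabilizer
$\n_\alpha=\n\cap\n^\perp$ of $\alpha|_{\n}$ satisfies:
\begin{equation}\label{coiso}
\n^\perp=L_\alpha\oplus\n_\alpha,\qquad\n_\alpha\subset\n',\qquad
\dim\n_\alpha=r_0 .
\end{equation}

\begin{lemma}\label{zn}
The centre $Z(\n)$ has rank $p^{r_0}$ over $Z_p(\n)$, and
$[L,Z(\n)]\subset U(\n)$.
\end{lemma}

\begin{proof}
The map $\sigma$ is defined on all of $S(\n)$ and is $\n$-equivariant. So
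${\rm gr}\,Z(\n)=S(\n)^{\n}$, and the rank follows from \eqref{coiso} and
Jacobson's correspondence.

The differential of an invariant $T\in S(\n)^{\n}$ at $\alpha|_{\n}$ lies in
$\n_\alpha\subset\n'$. Hence $T=\sum_M M^p\,T_M$, where $M$ runs through the
monomials of $S(L^{m+1})$ and $T_M\in S(\n')$. Each $T_M$ is invariant,
because $\n'$ is an ideal of $\n$. By induction on the degree, $Z(\n)$ is
spanned over $Z_p(\n)$ by elements of $U(\n')$. Finally,
$[L,\n']\subset\n$.
\end{proof}

\subsection*{Weyl generators of $\D(\n)$}
We use the following remark twice. Suppose that $\D(\g)$ is generated as a
skew field by $N$ Weyl pairs and $s$ central elements $t_j$, with
$2N+s\leqslant\dim\g$. It is then finite over the field $k(P^p,Q^p,t)$, and
it contains $Z_p(\g)$. So $2N+s=\dim\g$, the $P_i^p,Q_i^p,t_j$ are
algebraically independent, and $\D(\g)\simeq\D_{N,s}$.

The next lemma is the classical reduction for nilpotent algebras
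(\cite[\S4.7]{dix}), in which we keep track of $p$-th powers.

\begin{lemma}\label{weyl}
The skew field $\D(\n)$ is generated by $N_0$ Weyl pairs $(P_i,Q_i)$ and by
elements $t_1,\dots,t_{r_0}$ of its centre, where $2N_0+r_0=\dim\n$ and all
$P_i^p,Q_i^p$ lie in $C:=\Frac Z_p(\n)$.
\end{lemma}

\begin{proof}
At each stage we have some Weyl pairs, a field $K'$ generated by some
central elements, and a Lie algebra $\h\subset\D(\n)$ over $K'$ containing
$K'$. We require that $\h$ commute with the pairs, generate $\D(\n)$
together with them, be nilpotent of class $<p$, and have all its $p$-th
powers in $C$. We start with $K'=k$ and $\h=k+\n$. By Jacobson's formula,
taking $p$-th powers is additive on any Lie subalgebra of $\D(\n)$ of class
$<p$.

If $\h$ has a central element $t\notin K'$, replace $K'$ by $K'(t)$ and $\h$
by $K'(t)\h$. The requirements persist, and $\dim\h/K'$ drops by at least
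$1$.

Otherwise, if $\h\neq K'$, nilpotency provides $Q\in\h\setminus K'$ with
$[\h,Q]\subset K'$, and then $P\in\h$ with $[P,Q]=1$. The centralizer $\h_0$
of $Q$ is an ideal, and $\h=K'P\oplus\h_0$. For $v\in\h_0$, put:
\[
\varphi(v):=\sum_{j<p}\frac{(-Q)^j}{j!}\,(\ad P)^jv,
\qquad\text{so that}\qquad
v=\sum_{j<p}\frac{Q^j}{j!}\,\varphi\big((\ad P)^jv\big).
\]
As the class is $<p$, the map $\varphi$ is a Lie homomorphism, its image
commutes with $P$ and $Q$, and $\varphi(v)^p\in C$. Also $\varphi(1)=1$ and
$\varphi(Q)=0$. Add the pair $(P,Q)$ and replace $\h$ by $\varphi(\h_0)$.
Then $\dim\h/K'$ drops by at least $2$.

We end with $N_0$ pairs and $s$ central elements, where
$2N_0+s\leqslant\dim\n$. By the remark, equality holds and $\D(\n)$ has
dimension $p^{2N_0}$ over its centre. Its dimension over $C$ is
$p^{\dim\n}$, so $s=r_0$ by Lemma~\ref{zn}.
\end{proof}

\section*{\S8.~Weyl generators of the enveloping skew field}\label{S8}

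Write $\D:=\D(L)$ and $\D_0:=\D(\n)$, with centres $\ZZ$ and
$\ZZ_0=k(P^p,Q^p,t)$. By Lemma~\ref{weyl}, the $P_i^p$ and $Q_i^p$ lie in
$\ZZ$. It remains to find variables conjugate to the $t_j$.

\subsection*{Conjugate variables}
The space $\M:=\D_0+\D_0L$ is a $\D_0$-bimodule, of left dimension
$1+r+r_0$. By Lemma~\ref{zn}, we have a left $\D_0$-linear map:
\[
\Psi:\ \M\longrightarrow\D_0^{\,r_0},\qquad
w\longmapsto\big([w,t_1],\dots,[w,t_{r_0}]\big).
\]
Its kernel is the centralizer of $\ZZ_0$ in $\M$.

\begin{lemma}\label{conj}
The map $\Psi$ is onto, with kernel $\D_0+\sum_a\D_0z_a$.
\end{lemma}

\begin{proof}
Since $S(\n)^{\n}$ has rank $p^{r_0}$ over $S(\n)^p$, it contains
homogeneous elements $T_1,\dots,T_{r_0}$ with generically independent
differentials. No nonzero combination of these differentials lies in
$L_\alpha$, because $L_\alpha\cap\n=0$. So there are
$f_1,\dots,f_{r_0}\in L$ with $\det(\xi_{f_i}T_j)\neq0$. The element
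$[f_i,\sigma(T_j)]$ of $U(\n)$ has degree at most $\deg T_j$, with symbol
$\xi_{f_i}T_j$ in this degree. Passing to symbols shows that the rows of the
matrix $\big([f_i,\sigma(T_j)]\big)$ are left independent over $\D_0$. Hence
$\ker\Psi$ has codimension at least $r_0$. So $\Psi$ is onto and its kernel
has dimension $1+r$. This kernel contains $1,z_1,\dots,z_r$, which lie in
$\M$ by Proposition~\ref{cent} and are independent by Lemma~\ref{indep}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $y_1,\dots,y_{r_0}\in\M$ with $[y_i,t_j]=\delta_{ij}$. Let $\D_1$ be
the skew field generated by $\D_0$ and the $z_a$. By Lemma~\ref{conj}, $\D$
is generated by $\D_1$ and the $y_i$. We correct the $y_i$ twice, by
elements of $\D_1$.

\smallskip\noindent{\em First correction.}
By Lemma~\ref{indep}, the $z_a$ are algebraically independent over $\ZZ_0$.
So $\D_1$ is a Weyl skew field on $P,Q,t,z$, with centre
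$\ZZ_1=k(P^p,Q^p,t,z)$, and it carries the derivations
$\partial_{t_i}$ that kill all the other generators.

For $v\in\D_0$, the element $[y_i,v]\in\M$ commutes with all $t_j$, by the
Jacobi identity. So it lies in $\D_1$, by Lemma~\ref{conj}. Thus $\ad y_i$
is a derivation of $\D_1$. The difference $\ad y_i-\partial_{t_i}$ vanishes
on $\ZZ_1$, so it is inner by the Skolem-Noether theorem. After subtracting
an element of $\D_1$ from $y_i$, we may assume:
\[
\ad y_i=\partial_{t_i}\qquad\text{on }\D_1 .
\]

\smallskip\noindent{\em The commutators $w_{ij}:=[y_i,y_j]$ lie in
$\ZZ_1$.}
They commute with $\D_1$, so it suffices to show that they lie in $\D_1$.
The $\D_1$-bimodule $\M_1:=\D_1+\D_1L$ has left dimension $1+r_0$. It has a
left basis $1,f_1,\dots,f_{r_0}$ with $f_i\in L$. Since $[f_i,f_j]\in L$,
the product $\M_1\M_1$ is spanned on the left by $1$, the $f_i$, and the
$f_if_j$ with $i\leqslant j$. Now $w\mapsto[w,t_j]$ acts as
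$\partial/\partial y_j$ on ordered polynomials in the $y_i$ with left
coefficients in $\D_1$. As $p>2$, the ordered monomials of degree
$\leqslant2$ in the $y_i$ are therefore independent. By counting dimensions,
they form a basis of $\M_1\M_1$. It follows that the elements of $\M_1\M_1$
commuting with all $t_j$ lie in $\D_1$, and this applies to $w_{ij}$.

\smallskip\noindent{\em Second correction.}
By the Jacobi identity, the form $\sum_{i<j}w_{ij}\,dt_i\wedge dt_j$ is
closed. By the Cartier isomorphism (\cite{car}), the cohomology of such
forms has the basis $t_i^{p-1}t_j^{p-1}dt_i\wedge dt_j$ over the field of
constants of the $\partial_{t_i}$. So our form is exact as soon as all
$\partial_{t_i}^{p-1}\partial_{t_j}^{p-1}w_{ij}$ vanish. From
$\ad(y^p)=(\ad y)^p$ we get:
\[
[y_i^p,y_j]=\partial_{t_i}^{p-1}w_{ij},\qquad
[y_i^p,y_j^p]=\partial_{t_i}^{p-1}\partial_{t_j}^{p-1}w_{ij}.
\]

Put $N:=N_0+r_0$, so that $2N=\dim L-r$. By Theorem~A,
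$[\D:\ZZ]=p^{2N}$. The reduced monomials in the $Q_i$ and $t_j$ are
independent over $\ZZ$, as one sees by applying $\ad P_i$ and $\ad y_j$. So
the commutative field $\ZZ(Q,t)$ has degree at least $p^N$ over $\ZZ$. It is
therefore a maximal subfield, equal to its own centralizer. The $y_i^p$
centralize it, so they belong to it and commute with each other.

Hence our form is exact: there are $b_i\in\ZZ_1$ with
$w_{ij}+\partial_{t_i}b_j-\partial_{t_j}b_i=0$. The elements $y_i+b_i$
commute. Thus $\D$ is generated by the $N$ Weyl pairs:
\[
\boxed{(P_i,Q_i)_{1\leqslant i\leqslant N_0},\qquad
(y_j+b_j,\,t_j)_{1\leqslant j\leqslant r_0}}
\]
and by the central elements $z_1,\dots,z_r$, with $2N+r=\dim L$. By the
remark preceding Lemma~\ref{weyl}, $\D\simeq\D_{N,r}$.
\end{proof}

\end{document}
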